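\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Large-time behavior of viscous Hamilton-Jacobi equations in $\mathbb{R}^N$ with a general confining source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded from below solutions of $u_t-\Delta u+|Du|^m=f(x)$ in $\RN$ when $f$ is only required to exceed the maximal ergodic constant $\lambda^*$ at infinity; every coercive $f$ is allowed. For all $m>1$ we prove uniqueness for the parabolic and the ergodic problems, and the convergence of $u(\cdot,t)-u(0,t)$ to the ergodic solution. For $m\ge2$, the function $u-\lambda^*t$ itself converges, at an exponential rate which does not depend on the initial data. For $m<2$ it converges if $|Df|=o(f^{2-1/m})$, but coercivity alone is not enough: in dimension $N\ge7$, convergence holds for every coercive $f$ if and only if $m\ge2$.
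\end{abstract}

\section{Introduction and main results}

This article is concerned with the Cauchy problem
\begin{align}
u_t-\Delta u+|Du|^m=f(x)&\quad\text{in }\RN\times(0,+\infty),\label{eq}\\
u(x,0)=u_0(x)&\quad\text{in }\RN,\label{ic}
\end{align}
where $m>1$, and where $f\in W^{1,\infty}_{loc}(\RN)$ and $u_0\in C(\RN)$ are bounded from below. These assumptions are in force throughout. The associated ergodic problem is
\begin{equation}\label{erg}
\lambda-\Delta\phi+|D\phi|^m=f(x)\quad\text{in }\RN,
\end{equation}
and $\lambda^*$ denotes the supremum of those $\lambda$ for which \eqref{erg} has a $C^2$ subsolution. The question is whether, for a solution $(\lambda^*,\phi)$ of \eqref{erg} and some $\hat c\in\R$,
\begin{equation}\label{conv}
u(x,t)-\lambda^*t\to\phi(x)+\hat c\quad\text{locally uniformly as }t\to+\infty.
\end{equation}

The periodic case is treated in \cite{BS}, and bounded domains in \cite{T,BPT}. In the whole space, Ichihara \cite{I} obtained \eqref{conv} when $f$ behaves like a power of $|x|$ and $u_0$ has polynomial growth, and Ichihara and Sheu \cite{IS} studied Hamiltonians of quadratic type under a coercivity condition. Our starting point is the theorem of Barles, Quaas and Rodr\'iguez \cite{BQR}. They prove \eqref{conv} for $m>2$ and every $u_0$, provided that
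\begin{equation}\label{bqr}
C^{-1}\varphi(|x|)-C\le f(x)\le C(\varphi(|x|)+1)
\end{equation}
for an increasing function $\varphi$ with $\varphi(r)\ge cr^\alpha$, $\alpha>0$. No rate is given there. Exponential rates are known in other settings, for instance for Lipschitz Hamiltonians with a dissipative drift \cite{HMR}.

For $m<2$, even uniqueness is an issue. For coercive $f$, Barles and Meireles \cite{BM} proved that the bounded from below solution of \eqref{erg} is unique if $m\ge2$, and needed a power-like $f$ otherwise. Arapostathis, Biswas and Caffarelli \cite{ABC} weakened the latter requirement to
\begin{equation}\label{abc}
|Df|\le C(1+|f|^{2-1/m}).
\end{equation}
Quaas and Rodr\'iguez-Paredes \cite{QR} state \eqref{conv} for $1<m\le2$ and coercive $f$ satisfying \eqref{abc}, and leave uniqueness for \eqref{eq}-\eqref{ic} as an open problem. We come back to their statement after Theorem~\ref{thm:counter}.

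\subsection{Main Results}

Our first result settles the well-posedness question for all exponents. For $m>2$ it is essentially contained in \cite{BQR}.

\begin{theorem}\label{thm:wp}
For every $m>1$, problem \eqref{eq}-\eqref{ic} has a unique solution $u$ which is bounded from below on $\RN\times[0,T]$ for all $T$. Any subsolution $\tilde u$ of \eqref{eq} with $\tilde u(\cdot,0)\le u_0$ satisfies $\tilde u\le u$.
\end{theorem}

For the large-time behavior we replace \eqref{bqr} by
\begin{equation}\label{H1}
\liminf_{|x|\to\infty}f(x)>\lambda^*.\tag{H1}
\end{equation}
Since $\lambda^*$ is finite, this holds for every coercive $f$. In ergodic control such a condition is called near-monotonicity, see \cite{ABK}.

\begin{theorem}\label{thm:profile}
Let $m>1$ and assume \eqref{H1}. Then \eqref{erg} has a bounded from below solution $\phi$ if and only if $\lambda=\lambda^*$, and $\phi$ is unique up to an additive constant. For every $u_0$,
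\[
u(x,t)-u(0,t)\to\phi(x)-\phi(0)\quad\text{and}\quad u_t(x,t)\to\lambda^*
\]
locally uniformly in $\RN$ as $t\to+\infty$.
\end{theorem}

The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}.
\begin{itemize}
\item[(a)] If $m\ge2$, there is $\omega=\omega(N,m,f)>0$ with the following property. For every $u_0$ there is $\hat c\in\R$ such that, for all $R>0$ and $t\ge0$,
\[
\sup_{B_R}|u(\cdot,t)-\lambda^*t-\phi-\hat c|\le C(R,u_0)\,e^{-\omega t}.
\]
\item[(b)] If $1<m<2$, then \eqref{conv} holds for every $u_0$, provided that for each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{H2}
|Df|\le\epsilon|f|^{2-1/m}+C_\epsilon\quad\text{a.e. in }\RN.\tag{H2}
\end{equation}
\end{itemize}
\end{theorem}

Part (a) contains the convergence theorem of \cite{BQR}. It dispenses with the radial structure, the minimal growth and the coercivity of $f$, and it provides a rate. In part (b), some assumption beyond \eqref{H1} is necessary.

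\begin{theorem}\label{thm:counter}
Assume that either
\begin{itemize}
\item[(a)] $1<m<3/2$ and $N\ge1$, or
\item[(b)] $1<m<2$ and $N>3+\frac m{m-1}$.
\end{itemize}
Then there is a coercive $f\in C^1(\RN)$ for which the solution with $u_0=0$ satisfies $\liminf_{t\to\infty}(u(0,t)-\lambda^*t)=-\infty$. In case (a), $f$ is radial and satisfies \eqref{abc}.
\end{theorem}

Since $\frac m{m-1}\le3$ for $m\ge3/2$, the last two theorems give:

\begin{corollary}
Let $N\ge7$. Then \eqref{conv} holds for all coercive $f$ and all $u_0$ if and only if $m\ge2$.
\end{corollary}

By Theorem~\ref{thm:counter}(a), assumption \eqref{H2} cannot be relaxed to \eqref{abc} when $m<3/2$. In particular, Theorem~1.3 of \cite{QR} (we refer to the arXiv version) does not hold as stated in that range. The proof of Proposition~3.1 there yields $u/t\to\lambda^*$, whereas the subsequent argument needs $u-\lambda^*t$ to be locally bounded. Our example transfers to $\RN$ a phenomenon found in bounded domains by Barles, Porretta and Tabet Tchamba \cite{BPT}, where the exponent $3/2$ already appears. For $3/2\le m<2$ we do not decide whether \eqref{abc} is sufficient for \eqref{conv}, nor whether coercivity is sufficient in low dimensions.

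\begin{remark}
Let $p=\frac m{m-1}$. Testing a subsolution of \eqref{erg} against $\zeta^p$, with $0\le\zeta\in C_c^\infty$, gives $\lambda^*\int\zeta^p\le\int(f\zeta^p+C_m|D\zeta|^p)$. Hence \eqref{H1} also holds for bounded $f$ having a sufficiently wide well. The inequality in \eqref{H1} has to be strict in Theorem~\ref{thm:main}(a). Indeed, if $f=0$ then $\lambda^*=0$. For $m\ge2$ the function $-\log(e^{t\Delta}e^{-|\cdot|})$, whose gradient is bounded by $1$, is a subsolution which tends to $+\infty$, so \eqref{conv} fails for $u_0=|x|$.
\end{remark}

The main new tool is a maximum principle without growth conditions, Proposition~\ref{prop:mp}. When $m<2$ it rests on an $L^p$ estimate for the logarithmic gradient of solutions of Fokker-Planck equations, valid for all $p>2$ in every dimension (Proposition~\ref{prop:fisher}).

\subsection{Notation}

We always write $p=\frac m{m-1}$, so that $m<2$ if and only if $p>2$. The ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The letters $C,c$ denote positive constants which may change from line to line.

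Sub- and supersolutions are classical, and continuous up to the initial time. Continuous viscosity solutions which are bounded from below are covered as well: for $m>2$ by the comparison theorem of \cite{BQR}, and for $m\le2$ because the Dirichlet problem in a cylinder is classically solvable. We use freely the linear parabolic theory in \cite{L}. Adding $C_1t+C_2$ to $u$, we assume that $f\ge1$ and $u_0\ge1$, except in Section~\ref{sec:counter}. In particular $\lambda^*\ge1$.

\subsection{Organization of the article}

Theorems~\ref{thm:wp} and \ref{thm:profile} are proved in Sections~\ref{sec:wp} and \ref{sec:erg}. Section~\ref{sec:bar} provides the barriers from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:lt}. The counterexamples occupy Section~\ref{sec:counter}. The appendix contains two estimates whose proofs are independent of the rest of the text.

\section{Existence and uniqueness of solutions}\label{sec:wp}

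\subsection{A first existence result}

We will refer to the following fact as \emph{elementary comparison}. Let $\Omega\subset\RN$ be open. In $\Omega\times(0,T]$, let $v$ be a supersolution which is bounded from below, and $w$ a subsolution which is bounded from above and has bounded gradient. If $w\le v$ on the parabolic boundary, then $w\le v$. Indeed, for a suitable $C$ and all small $\epsilon$, the function $w-\epsilon(\sqrt{1+|x|^2}+Ct)$ is a strict subsolution which lies below $v$ for large $|x|$.

\begin{lemma}\label{lem:min}
Let $0\le g\in C^\infty(\RN)$. There is a solution $w^g\ge0$ of \eqref{eq} with initial data $g$ such that $Dw^g$ is bounded on bounded subsets of $\RN\times(0,\infty)$. Moreover $w^g\le v$ for every solution $v$ which is bounded from below on finite time intervals and satisfies $v(\cdot,0)\ge g$.
\end{lemma}

\begin{proof}
Take an increasing sequence of cut-off functions $\zeta_n$, with $\zeta_n=1$ on $B_n$. The problem with data $f\zeta_n$ and $g\zeta_n$ has a global solution $w_n$, bounded together with $Dw_n$ on finite time intervals (use Duhamel's formula, and the maximum principle for difference quotients). By elementary comparison, $0\le w_n\le w_{n+1}\le v$. The function $(R^2-|x|^2)^{-p}+M(1+t)$ is a supersolution in $B_R$ for large $M$, so $(w_n)$ is locally bounded. By Lemma~\ref{lem:grad} in the appendix, $(Dw_n)$ is locally bounded up to $t=0$. Linear estimates now show that $w^g=\lim w_n$ has the required properties.
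\end{proof}

\subsection{A general maximum principle}

Let $I=(t_0,t_1)$ with $-\infty\le t_0<t_1<\infty$, and let
\[
\cL=\partial_t-\Delta+b\cdot D+\kappa,
\]
where $b$ and $\kappa$ are measurable, $b$ is bounded on bounded subsets of $\RN\times I$, and $0\le\kappa\le1$.

\begin{proposition}\label{prop:mp}
Assume that there is $0\le W\in C^{2,1}(\RN\times I)$ with $\cL W\ge1+|b|^p$. Let $0\le z\in C^{2,1}(\RN\times I)$ satisfy, for some $c>0$,
\[
\cL z+c|Dz|^m\le0,\qquad\kappa z=0.
\]
If $t_0$ is finite, assume also that $z$ vanishes near each point of $\RN\times\{t_0\}$. Then $z\equiv0$.
\end{proposition}

As in \cite{ABC,E}, we integrate against a solution $\rho$ of the adjoint equation. An ordinary cut-off function would produce an error proportional to $z$, about which nothing is known. We therefore use a cut-off function which is itself a subsolution. The error then involves only $Dz$, and it can be absorbed if the gradient of the cut-off function is small in $L^p(\rho)$.

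\begin{proof}
Set $b=0$ and $\kappa=1$ for $t\notin I$, and $z=0$ for $t\le t_0$. Let $\cC_R=B_R\times(-R,R)$. For $R\ge1$ fix smooth functions $0\le\chi_R\le1$, equal to $0$ in $\cC_R$ and to $1$ outside $\cC_{2R}$, whose first and second derivatives are bounded uniformly in $R$. Fix $0\le\nu\in C_c^\infty(\RN\times I)$. We must show that $\iint z\nu=0$. All the radii below are so large that the corresponding cylinders contain $\supp\nu$.

\emph{Step 1: the adjoint equation.} Let $\rho_R$ be the weak solution of
\[
-\rho_t-\Delta\rho-\dv(b\rho)+\kappa\rho=\nu
\]
in $\cC_R$ which vanishes on the top and on the lateral boundary. It is nonnegative and increases with $R$. Let $g_R$ solve $\cL g_R=1+|b|^p$ in $\cC_R$ with zero data on the parabolic boundary. By the maximum principle, $g_R\le1$ for $t\le t_0$, and then $g_R\le1+W$ for $t\in I$. Therefore
\[
\iint(1+|b|^p)\rho_R=\iint g_R\nu\le\iint(1+W)\nu.
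\]
By local estimates, $\rho=\lim\rho_R$ is a continuous solution in $\R^{N+1}$, with $D\rho\in L^s_{loc}$ for all $s<\infty$. It vanishes at all times later than $\supp\nu$, and
\begin{equation}\label{dual}
\iint\rho\,\cL h=\iint h\nu
\end{equation}
for compactly supported $h\in W^{2,1}_2$. Moreover,
\[
\tau(R):=\iint_{\R^{N+1}\setminus\cC_R}(1+|b|^p)\rho\to0\quad\text{as }R\to\infty.
\]

\emph{Step 2: the cut-off function.} We have $\cL\chi_R\le V:=C(1+|b|)\one_{\R^{N+1}\setminus\cC_R}$. Let $\xi=\xi_R$ be the strong solution of
\[
\cL\xi=V(2-\xi)\quad\text{in }\cC_{5R},\qquad\xi=1\quad\text{on the parabolic boundary}.
\]
Since $(\cL+V)\chi_R\le2V\le(\cL+V)2$, we get $\chi_R\le\xi\le2$, and so $0\le\cL\xi\le2V$. With $\eta=1-\chi_{2R}$,
\[
\cL(\eta^2\xi^2)=\eta^2(2\xi\cL\xi-\kappa\xi^2-2|D\xi|^2)+\xi^2(\cL-\kappa)\eta^2-8\eta\xi\,D\eta\cdot D\xi.
\]
Thus \eqref{dual} and Young's inequality give
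\begin{equation}\label{L2}
\iint\xi^2\nu+\iint_{\cC_{2R}}\rho|D\xi|^2\le C\tau(R).
\end{equation}

\emph{Step 3.} We claim that
\begin{equation}\label{Lp}
\iint_{\cC_{2R}}\rho|D\xi_R|^p\to0\quad\text{as }R\to\infty.
\end{equation}
For $p\le2$ this follows from \eqref{L2} and H\"older's inequality, so let $p>2$. If $h$ vanishes on $\supp\nu$, a direct computation shows that $\sigma=\rho h$ satisfies both
\begin{align}
-\sigma_t-\Delta\sigma&=\dv\big(\rho(hb-2Dh)\big)-\rho\,\cL h,\label{back}\\
\sigma_t-\Delta\sigma&=-\dv\big(h(\rho b+2D\rho)\big)+\rho\,\cL h.\label{forw}
\end{align}
Fix $r$, and set $|D\rho|/\rho=0$ where $\rho=0$. We first take $h=\eta^p$ with $\eta=\chi_r(1-\chi_S)$. Proposition~\ref{prop:fisher} applies to \eqref{back} with $F=C(1+|b|)\rho^{1/p}\one_{\{\eta>0\}}$. Letting $S\to\infty$, we find
\begin{equation}\label{rho}
\iint_{\R^{N+1}\setminus\cC_{2r}}\rho\,(|D\rho|/\rho)^p\le C\tau(r).
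\end{equation}
Next, for $R>5r$, take $h=\eta^p(1+\xi)$ with $\eta=\chi_{2r}(1-\chi_{2R})$. Then $|\cL h|\le C\eta^{p-2}(1+|b|+\eta|D\xi|)$, so Proposition~\ref{prop:fisher} applies to \eqref{forw} with
\[
F=C\rho^{1/p}\big(1+|b|+|D\rho|/\rho+(\eta|D\xi|)^{1/2}\big)\one_{\{\eta>0\}}.
\]
Where $\sigma>0$ we have $\frac{D\xi}{1+\xi}=\frac{D\sigma}\sigma-\frac{D\rho}\rho-p\frac{D\eta}\eta$. By \eqref{rho} and the Cauchy-Schwarz inequality, the finite quantity $X=\iint\rho\eta^p|D\xi|^p$ therefore satisfies $X\le C\tau(r)+C(\tau(r)X)^{1/2}$. Hence $X\le C\tau(r)$, with $C$ independent of $r$ and $R$.

Finally, $\cL\xi=0$ in $\cC_{5r}$, so $|D\xi|\le C(r)$ in $\cC_{4r}$. By \eqref{L2}, the integral in \eqref{Lp} is at most $C(r)\tau(R)+C\tau(r)$. We let $R\to\infty$ and then $r\to\infty$.

\emph{Step 4.} The function $\Theta=(1-\xi)_+^{p+1}$ is supported in $\overline{\cC_{2R}}$. Where $z>0$ we have $\kappa=0$, so that $(\cL-\kappa)\Theta\le0$ there, by convexity and because $\cL\xi\ge0$. From \eqref{dual} with $h=z\Theta$ and Young's inequality,
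\[
\iint z\Theta\nu\le\iint\rho\big(-c\,\Theta|Dz|^m+2|Dz||D\Theta|\big)\le C\iint_{\cC_{2R}}\rho|D\xi|^p.
\]
The right-hand side tends to $0$, and by \eqref{L2} the left-hand side tends to $\iint z\nu$.
\end{proof}

The link with \eqref{eq} is the classical device of multiplying a subsolution by $\theta<1$ (see \cite{LL,BM}). Fix a convex $G\in C^2(\R)$ with $G=0$ on $(-\infty,0]$ and $0<G'\le1$ on $(0,\infty)$.

\begin{lemma}\label{lem:lin}
Let $w$ and $v$ be a subsolution and a supersolution of $u_t-\Delta u+|Du|^m=F(x,t)$. Let $0<\theta<1$, $b=m|Dv|^{m-2}Dv$ and $z=G(\theta w-v)$. Then, for some $c=c(m,\theta)>0$,
\begin{gather*}
v_t-\Delta v+b\cdot Dv\ge F+c|b|^p,\\
z_t-\Delta z+b\cdot Dz+c|Dz|^m\le-(1-\theta)F\,G'(\theta w-v).
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality holds because $b\cdot Dv=m|Dv|^m$ and $|b|^p=m^p|Dv|^m$. The expression $\theta^{1-m}|P+Q|^m-|P|^m-m|P|^{m-2}P\cdot Q$ is $m$-homogeneous in $(P,Q)$ and positive away from the origin, so it is at least $c|Q|^m$. Taking $P=Dv$ and $Q=DZ$, where $Z=\theta w-v$, we get $Z_t-\Delta Z+b\cdot DZ+c|DZ|^m\le-(1-\theta)F$. It remains to multiply by $G'(Z)$ and to use $G''\ge0$ and $(G')^m\le G'$.
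\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $0\le g\in C^\infty$, and let $w$ be a subsolution with $w(\cdot,0)<g$. Apply Lemma~\ref{lem:lin} with $v=w^g$ and $F=f\ge1$. The assumptions of Proposition~\ref{prop:mp} hold on $I=(0,T)$, with $\kappa=0$ and $W=Cw^g$. Hence $\theta w\le w^g$ for all $\theta<1$, that is, $w\le w^g$.

In particular, $|g-g'|<\epsilon$ implies $|w^g-w^{g'}|\le\epsilon$. Approximating $u_0$ uniformly by smooth functions, we obtain a nonnegative uniform limit of solutions, which is a classical solution by Lemma~\ref{lem:grad} and interior estimates.

Now let $u$ and $\tilde u$ be any solution and subsolution as in the statement. For $0<\epsilon<1$ choose a smooth $g$ with $u_0-\epsilon<g<u_0$. Then $\tilde u-\epsilon\le w^g\le u$. This proves the comparison, and with it the uniqueness.
\end{proof}

\section{The ergodic problem and the limiting profile}\label{sec:erg}

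In Sections~\ref{sec:erg}--\ref{sec:lt} we assume \eqref{H1}. We fix $\delta>0$ and a closed ball $K$ such that
\[
f\ge\lambda^*+3\delta\quad\text{outside }K,\qquad\text{and we set }\Lambda=\lambda^*+\delta.
\]

We recall a standard consequence of \cite[Section VI and Theorem A.1]{LL}; see also \cite{BM}. In each ball $B_R$, the ergodic equation with the state-constraint boundary condition has a solution $(\lambda_R,\phi_R)$, and $\lambda\le\lambda_R$ whenever the equation with constant $\lambda$ has a $C^2$ subsolution in a larger ball. Thus $\lambda_R$ is nonincreasing and $\lambda^*\le\lambda_R$. By the interior gradient bound, a subsequence of $\phi_R-\phi_R(0)$ converges to an entire solution, so $\lambda_R\to\lambda^*$. Consequently,
\begin{equation}\label{balls}
\text{if $\lambda>\lambda^*$, then \eqref{erg} has no $C^2$ subsolution in $B_R$ for $R$ large.}
\end{equation}

\subsection{Estimates which are uniform in time}

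\begin{lemma}\label{lem:unif}
There are constants $C$ and $C_R$, depending on $u$, such that for $t\ge s\ge1$ and $x\in\RN$,
\begin{equation}\label{unif}
u(x,t)\ge u(0,t)-C,\qquad u(0,t)-u(0,s)\le\Lambda(t-s)+C,
\end{equation}
and $|Du|\le C_R$ in $B_R\times[1,\infty)$. The functions $u(\cdot,\cdot+t)-u(0,t)$ are relatively compact in $C^{2,1}_{loc}(\RN\times\R)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Recall that $u\ge0$. Define
\[
\gamma(t)=\Lambda t+\min\Big\{-\Lambda-1,\ \min_{x\in K,\,0\le s\le t}\big(u(x,s)-\Lambda s\big)\Big\},
\]
so that $\gamma(t)-\Lambda t$ is nonincreasing. Elementary comparison in $\RN\setminus K$ gives $u(\cdot,s)\ge\gamma(t)-\Lambda(t-s)$ in $\RN$ for $s\le t$. Since constants are subsolutions, $u(\cdot,s)\ge\gamma(t)$ for $s\ge t$. Hence, for $t\ge1$, the function $w=u-\gamma(t)+\Lambda+1$ is at least $1$ from time $t-1$ on, and Lemma~\ref{lem:grad} gives
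\begin{equation}\label{harn}
|Dw|\le C_Rw\ \text{ in }B_R,\qquad\sup_{B_R}w\le C_R\inf_{B_R}w\qquad\text{at time }t.
\end{equation}

Given $t\ge1$, let $s$ be the last time in $[1,t]$ at which $\min_Ku(\cdot,s)=\gamma(s)$, and let $s=1$ if there is none. Then $\gamma(t)=\gamma(s)+\Lambda(t-s)$. Moreover $u(\cdot,s)\le\gamma(s)+C_R$ in $B_R$, by \eqref{harn} or, if $s=1$, by continuity. Suppose that $s<t$. By Jensen's inequality, the mean value $\psi$ of $u$ over the time interval $[s,t]$ satisfies
\[
\Lambda-\frac{C_R}{t-s}-\Delta\psi+|D\psi|^m\le f\quad\text{in }B_R.
\]
In view of \eqref{balls}, $t-s$ is bounded independently of $t$.

For a fixed nonzero $0\le\zeta\in C_c^\infty(B_1)$, Young's inequality gives
\begin{equation}\label{mean}
\frac d{dt}\int u\zeta^p=\int\big((f-|Du|^m)\zeta^p-p\zeta^{p-1}Du\cdot D\zeta\big)\le C.
\end{equation}
Thus $\inf_{B_1}u(\cdot,t)\le\gamma(s)+C\le\gamma(t)+C$. By \eqref{harn}, $u-\gamma$ and $Du$ are bounded in $B_R\times[1,\infty)$, and \eqref{unif} follows. The derivative in \eqref{mean} is now bounded from both sides, so the oscillation of $u$ on $B_R\times[t,t+1]$ is bounded. Compactness follows from the $W^{2,1}_s$ and Schauder estimates.
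\end{proof}

\subsection{Identification of the limits}

\begin{lemma}\label{lem:ext}
Let $U$ solve \eqref{eq} in $\RN\times\R$. Assume that $U$ satisfies \eqref{unif} for all real $s\le t$, and that $U_t(0,\cdot)$ is bounded. If $w$ is a subsolution in $\RN\times\R$ and $w\le U$ in $K\times(-\infty,0]$, then $w\le U$ in $\RN\times(-\infty,0]$. If in addition $w=U$ at some point $(x_0,s_0)$ with $s_0\le0$, then $w=U$ for $t\le s_0$.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\frac1L\int_t^{t+L}U(0,s)\,ds-C_1$, with $L$ so large that $\gamma'\le\Lambda+\delta$. Then $v=U-\gamma$ solves the equation with right-hand side $F=f-\gamma'$, and $F\ge\delta$ outside $K$. For large $C_1$ we have $v\ge0$ everywhere and $F+v\ge\delta$ in $K$. The function $z=G(\theta(w-\gamma)-v)$ vanishes in $K\times(-\infty,0)$. By Lemma~\ref{lem:lin}, Proposition~\ref{prop:mp} applies with $I=(-\infty,0)$, $\kappa=\one_K$ and $W=Cv$. So $z=0$, and we let $\theta\to1$. The last assertion is the strong maximum principle.
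\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\cU$ be the set of limits of $u(\cdot,\cdot+t_n)-u(0,t_n)$ along sequences $t_n\to\infty$. It is nonempty, compact in $C^{2,1}_{loc}$, and invariant under $U\mapsto U(\cdot,\cdot+s)-U(0,s)$. Its elements satisfy the assumptions of Lemma~\ref{lem:ext}. For a real number $h\ne0$, let
\[
M(h)=\max\{U(x,h)-U(x,0):\ U\in\cU,\ x\in K\},
\]
and let $U$ be a maximizer. By invariance, $U(\cdot,\cdot+h)-M(h)\le U$ in $K\times\R$, with equality at a point of $K\times\{0\}$. By Lemma~\ref{lem:ext}, equality holds for all $x$ and all $t\le0$. In other words, $U-\lambda t$ is periodic in $t\le0$, where $\lambda=M(h)/h$.

Averaging over a period gives a subsolution of \eqref{erg}, so $\lambda\le\lambda^*$. Suppose that $\lambda<\lambda^*$, and take a subsolution $(\lambda',\psi)$ of \eqref{erg} with $\lambda'>\lambda$. Then $\psi+\lambda't-U\to-\infty$ uniformly in $K$ as $t\to-\infty$, so this function attains its maximum over $K\times(-\infty,0]$. By Lemma~\ref{lem:ext} it is constant at all earlier times, which is absurd. Hence $M(h)=\lambda^*h$.

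Using this for $h$ and $-h$, we see that every $U\in\cU$ satisfies $U(x,t+h)=U(x,t)+\lambda^*h$ in $K\times\R$. By Lemma~\ref{lem:ext} and invariance, this holds in $\RN\times\R$. Thus $U=\phi+\lambda^*t$, where $\phi$ is a bounded from below solution of \eqref{erg} with $\phi(0)=0$.

Let $(\lambda,\phi_1)$ be any bounded from below solution of \eqref{erg}. Then $\lambda\le\lambda^*$, and Lemma~\ref{lem:ext} applies to the solution $\phi_1+\lambda t$. The function $\phi-\phi_1+(\lambda^*-\lambda)t$ attains its maximum over $K\times(-\infty,0]$ at time $0$, so it is constant. Therefore $\lambda=\lambda^*$ and $\phi-\phi_1$ is constant. In particular $\cU$ has only one element, which gives the convergence.
\end{proof}

\section{Sub- and supersolutions}\label{sec:bar}

\subsection{Estimates for the solution of the ergodic problem}

We normalize $\phi\ge0$.

\begin{lemma}\label{lem:phi}
We have $\phi(x)\to+\infty$ as $|x|\to\infty$. If $m<2$ and \eqref{H2} holds, then for every $\eta>0$ there is $C$ such that $|D\phi|^{2-m}\le\eta\phi+C$ in $\RN$.
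\end{lemma}

\begin{proof}
Suppose that $\psi\ge0$ and $-\Delta\psi+|D\psi|^m\ge c_1>0$ in $B_R$. Comparison with the strict subsolution $c_2(R-\sqrt{1+|x|^2})$, where $c_2=c_2(c_1,N,m)>0$ is small, gives
\begin{equation}\label{cone}
\psi(0)\ge c_2(R-1).
\end{equation}
In particular $\phi(x)\ge c(\dist(x,K)-1)$.

Assume now $p>2$ and \eqref{H2}, and let $0<\epsilon<1/2$. Since $2-\frac1m=1+\frac1p$, the function $(f+A_\epsilon)^{-1/p}$ has Lipschitz constant at most $\epsilon/2$ if $A_\epsilon$ is large. Let $r\le1$ be its value at a point $x_0$. Then $\psi(y)=r^{p-2}\phi(x_0+ry)$ solves
\[
r^p\lambda^*-\Delta\psi+|D\psi|^m=\tilde f(y):=r^pf(x_0+ry),
\]
and in $B_{1/\epsilon}$ we have $\tilde f+r^pA_\epsilon\ge(2/3)^p$ and $|D\tilde f|\le C(p)$. Lemma~\ref{lem:grad}, applied to $1+\psi+r^p\lambda^*t$ for $0<t\le1$, gives $|D\psi(0)|\le C(1+\psi(0))$. As $2-m<1$, we obtain
\[
|D\phi(x_0)|^{2-m}=r^{2-p}|D\psi(0)|^{2-m}\le\tfrac\eta2\phi(x_0)+C_\eta r^{2-p},
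\]
with $C_\eta$ independent of $\epsilon$. If $r^p(A_\epsilon+\lambda^*)\le\frac12(2/3)^p$, then \eqref{cone} gives $\psi(0)\ge c/\epsilon$, that is, $r^{2-p}\le C\epsilon\phi(x_0)$. Otherwise $r^{2-p}\le C(\epsilon)$. It remains to choose $\epsilon$ small.
\end{proof}

\subsection{Construction of sub- and supersolutions}

The function $v=u-\lambda^*t$ solves
\begin{equation}\label{shift}
\mathcal N[v]:=v_t-\Delta v+|Dv|^m-f+\lambda^*=0.
\end{equation}
We borrow from \cite{BQR} the idea of comparing $v$ with a convex function of $\phi$ which blows up and with a concave one which is bounded. Their barriers coincide with $\phi$, up to a function of time, on large sets, and the errors made elsewhere are controlled through \eqref{bqr}. Ours are chosen so that errors occur only in $K$. If $\Psi=\Psi(\phi,t)$ and $\theta=\partial_\phi\Psi>0$, then
\begin{equation}\label{res}
\mathcal N[\Psi]=\partial_t\Psi+(\theta-1)(f-\lambda^*)+(\theta^m-\theta)|D\phi|^m-\partial_\phi\theta\,|D\phi|^2.
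\end{equation}

Let $\alpha=\min\{1,\delta\}$. For $E\in\R$ define
\[
\Psi_E=-\alpha^{-1}\log(e^{-\alpha\phi}-E),
\]
with $\Psi_E=+\infty$ where $e^{-\alpha\phi}\le E$. This family increases with $E$, and $\Psi_0=\phi$. The function $\Psi_E$ is bounded if $E<0$, and is infinite outside a bounded set if $E>0$.

\begin{lemma}\label{lem:bar1}
Let $m\ge2$. There is $C_0$ such that, for all small $\epsilon>0$, the functions
\[
V^\pm=\Psi_{\pm\epsilon e^{-\alpha^2t}}\pm C_0\epsilon(1-e^{-\alpha^2t})
\]
are, where finite, a supersolution and a subsolution of \eqref{shift} respectively.
\end{lemma}

\begin{proof}
With $E=\pm\epsilon e^{-\alpha^2t}$ we have $\theta=(1-Ee^{\alpha\phi})^{-1}$, $\partial_\phi\theta=\alpha\theta(\theta-1)$ and $\partial_t\Psi_E=-\alpha(\theta-1)$. So \eqref{res} becomes
\[
\mathcal N[\Psi_E]=(\theta-1)\Big[f-\lambda^*-\alpha+\theta\,\frac{\theta^{m-1}-1}{\theta-1}|D\phi|^m-\alpha\theta|D\phi|^2\Big].
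\]
Since $m\ge2$, the fraction is at least $\max\{1,\theta^{m-2}\}$, and $s^m-\alpha s^2\ge-\alpha$ for $s\ge0$. We use this with $s=|D\phi|$ if $\theta<1$, and with $s=\theta|D\phi|$ if $\theta>1$. In both cases the bracket is at least $f-\lambda^*-2\alpha$, which is nonnegative outside $K$. In $K$ the bracket is bounded from below and $|\theta-1|\le C|E|$. Hence $\pm\mathcal N[\Psi_E]\ge-C\epsilon e^{-\alpha^2t}$.
\end{proof}

If $m<2$ and \eqref{H2} holds, Lemma~\ref{lem:phi} allows us to add a constant to $\phi$ so that
\begin{equation}\label{norm}
\phi\ge1,\qquad2(p-1)|D\phi|^2\le\phi\,|D\phi|^m.
\end{equation}
Let $G_\pm(s)=\int_0^s(1\mp r^2)^{1-p}dr$, with $G_+=+\infty$ on $[1,\infty)$. Since $p>2$, $G_+(s)\to+\infty$ as $s\to1$, and $G_-\le\pi/2$.

\begin{lemma}\label{lem:bar2}
Let $m<2$ and assume \eqref{norm}. There is $C_0$ such that, for all large $\tau_0$ and with $\tau=\tau_0+\delta t/2$, the functions
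\[
W^\pm=\tau\,G_\pm(\phi/\tau)\pm C_0(\tau_0^{-1}-\tau^{-1})
\]
are, where finite, a supersolution and a subsolution of \eqref{shift} respectively.
\end{lemma}

\begin{proof}
Write $s=\phi/\tau$ and $\theta=G_\pm'(s)$. From $(p-1)(m-1)=1$ we get $sG_\pm''=2(p-1)(\theta^m-\theta)$. By \eqref{res}, $\mathcal N[\tau G_\pm(\phi/\tau)]$ equals
\[
\frac\delta2(G_\pm-s\theta)+(\theta-1)(f-\lambda^*)+(\theta^m-\theta)\Big(|D\phi|^m-2(p-1)\frac{|D\phi|^2}\phi\Big).
\]
The last term has the sign of $\theta-1$. Moreover $|G_\pm-s\theta|\le\pi|\theta-1|$. For $s\le1$ this follows from the monotonicity of $G_\pm'$, and for $s\ge1$ from $0\le G_--s\theta\le\pi/2$ and $\theta\le1/2$. So the whole expression has the required sign outside $K$. In $K$, the first two terms are $O(\tau^{-2})$, and they are compensated by the term containing $C_0$.
\end{proof}

If one of these four barriers is ordered with $v(\cdot,t_0)$ at $t=0$, it stays ordered with $v(\cdot,t_0+t)$. For the subsolutions this is Theorem~\ref{thm:wp}. For the supersolutions it is the classical comparison principle, since on finite time intervals they are finite in a bounded set and blow up on its lateral boundary.

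\section{Large-time behavior}\label{sec:lt}

The proof of part (a) is a nonlinear version of Harris' argument for Markov chains, in the spirit of \cite{HM}. The Harnack inequality gives a contraction on a compact set, and the barriers play the role of the Lyapunov function.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We say that $P(t,\epsilon,c,d)$ holds if
\[
\Psi_{-\epsilon}+c\le v(\cdot,t)\le\Psi_\epsilon+c+d\quad\text{in }\RN.
\]
This property is preserved when $\epsilon$ or $d$ is increased.

\emph{Step 1: choice of constants.} Define $T$ and $\ell$ by $e^{-\alpha^2T}=1/4$ and $e^{\alpha\ell}=8(2C_0+1)$. Take $R$ with $\{\phi\le\ell\}\subset B_R$. Take $\epsilon_0\le e^{-\alpha\ell}$ so small that Lemma~\ref{lem:bar1} applies for $\epsilon\le\epsilon_0$ and that $\epsilon_0e^{\alpha\phi}\le1/2$ in $B_{R+1}$. Outside $B_R$, and for $|E|\le\epsilon_0$, we have $\partial_E\Psi_E\ge e^{\alpha\ell}/2$ wherever $\Psi_E$ is finite. Hence, for $\epsilon\le\epsilon_0$,
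\begin{equation}\label{far}
\Psi_{\epsilon/4}+(2C_0+1)\epsilon\le\Psi_{\epsilon/2},\qquad\Psi_{-\epsilon/4}-(2C_0+1)\epsilon\ge\Psi_{-\epsilon/2}
\end{equation}
outside $B_R$. By Lemma~\ref{lem:unif} and Theorem~\ref{thm:profile}, there is $t_*=t_*(u_0)$ such that $|Dv|\le|D\phi|+1$ in $B_{R+1}\times[t_*,\infty)$.

\emph{Step 2.} We claim that there is $M\ge2$, independent of $u_0$, such that for $t\ge t_*$, $\epsilon\le\epsilon_0$ and $d\ge M\epsilon$,
\begin{equation}\label{step}
P(t,\epsilon,c,d)\ \Longrightarrow\ P(t+T,\epsilon/2,c',d-\epsilon)
\end{equation}
for some $c'$ with $|c'-c|\le(C_0+1)\epsilon$. Indeed, the functions
\[
z^+=V^++c+d-v(\cdot,t+\cdot),\qquad z^-=v(\cdot,t+\cdot)-V^--c
\]
are nonnegative, and $z^++z^-\ge d$. In $B_{R+1}\times(0,T]$ each of them satisfies an inequality $z_t-\Delta z+\beta\cdot Dz\ge0$, where $|\beta|$ is bounded independently of $u_0$, $\epsilon$ and $d$. One of them has mean value at least $d/2$ over $B_R\times(T/4,T/2)$. By the weak Harnack inequality, it is at least $\eta d$ in $B_R\times\{T\}$, with $\eta=\eta(N,m,f)>0$. Let $M=\max\{2,(2C_0+1)/\eta\}$.

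Suppose that this function is $z^+$. Using the lower bound in $B_R$ and \eqref{far} outside $B_R$, we get
\[
\Psi_{-\epsilon/2}+c-C_0\epsilon\le v(\cdot,t+T)\le\Psi_{\epsilon/2}+c+d-(C_0+1)\epsilon,
\]
which is \eqref{step} with $c'=c-C_0\epsilon$. If it is $z^-$, we get \eqref{step} in the same way with $c'=c+(C_0+1)\epsilon$.

\emph{Step 3.} Since $v(\cdot,t_*)$ is continuous and bounded from below, $P(t_*,\epsilon_0,c,d)$ holds for some $c$ and $d$. Finitely many applications of \eqref{step} with $\epsilon=\epsilon_0$ lead to $P(t_0,\epsilon_0,c_0,M\epsilon_0)$ for some $t_0$ and $c_0$. By induction, $P(t_0+nT,\epsilon_n,c_n,M\epsilon_n)$ holds with
\[
\epsilon_n=(1-1/M)^n\epsilon_0,\qquad|c_{n+1}-c_n|\le(C_0+1)\epsilon_n.
\]
So $c_n=\hat c+O(\epsilon_n)$ for some $\hat c$. On each ball $\Psi_{\pm\epsilon_n}=\phi+O(\epsilon_n)$ for large $n$, and the barriers $V^\pm$ control the intermediate times. The estimate follows with $\omega=-T^{-1}\log(1-1/M)$.
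\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:profile}, it suffices to show that $c(t)=v(0,t)-\phi(0)$ has a finite limit. Note that $W^\pm(\cdot,t)\to\phi\pm C_0/\tau_0$ pointwise as $t\to\infty$. Since $W^-(\cdot,0)$ is bounded, we have $v\ge W^--C$, so $c$ is bounded from below.

Next, $W^+(\cdot,0)\ge\phi$, and $W^+(\cdot,0)$ is infinite outside a bounded set. By Theorem~\ref{thm:profile}, $v(\cdot,t_0)\le W^+(\cdot,0)+c(t_0)+1/\tau_0$ for all large $t_0$. By comparison, $\limsup_{t\to\infty}c(t)\le c(t_0)+(C_0+1)/\tau_0$ for all such $t_0$. Thus $\limsup c$ is finite and, $\tau_0$ being arbitrarily large, it equals $\liminf c$.
\end{proof}

\section{Counterexamples in the subquadratic case}\label{sec:counter}

In this section $p>2$. We choose a smooth coercive $\phi\ge0$ first, and define
\[
f=-\Delta\phi+|D\phi|^m\in C^1(\RN).
\]
In both examples $f$ is coercive, so that $\lambda^*=0$ by Theorem~\ref{thm:profile}. Let $u$ be the solution with $u_0=0$. By Theorem~\ref{thm:wp}, $u\le\phi$.

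\subsection{A criterion}

Let $K=\overline{B}_{R_*}$ be such that $f\ge1$ outside $K$, and let $0\le\chi\in C_c^\infty(B_{R_*+1})$ be equal to $1$ in $K$. Set
\[
L=\Delta-b\cdot D,\qquad b=m|D\phi|^{m-2}D\phi.
\]
Let $\Sigma$ be a sphere or a finite union of closed balls, disjoint from $\overline B_{R_*+1}$. By exhaustion, there is $h\in C(\RN)$ with $0\le h\le1$, $h=1$ on $\Sigma$, and $Lh=\chi h$ outside $\Sigma$.

\begin{lemma}\label{lem:crit}
Suppose that $J,M>0$ and that $\phi\ge J$ and $u\le J/4+Mt$ on $\Sigma$ for all $t\ge0$. Set
\[
T=\frac J{4(M+1)},\qquad\kappa=\frac{\min\{1,J\min_Kh\}}{2(1+|\min f|)}.
\]
Then $\min_Ku(\cdot,T)\le2\max_K\phi-\kappa T$.
\end{lemma}

\begin{proof}
Let $V=(1+\kappa)\phi-\frac J2(h-\max_Kh)-\kappa t$. We have $-L\phi=f+(m-1)|D\phi|^m\ge f$. By convexity, outside $\Sigma$,
\[
V_t-\Delta V+|DV|^m\ge f-\kappa-\kappa L\phi+\tfrac J2Lh\ge f+\kappa(f-1)+\tfrac J2\chi h\ge f.
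\]
In particular, the coercive function $V(\cdot,0)$ has no local minimum outside $K\cup\Sigma$. It is nonnegative in $K\cup\Sigma$, hence everywhere. For $t\le T$ we have $V\ge J/2-t\ge u$ on $\Sigma$, and $V\ge\phi\ge u$ for large $|x|$. So $u\le V$ up to time $T$, and we evaluate at a point where $h$ attains its maximum over $K$.
\end{proof}

In view of Theorem~\ref{thm:profile}, Theorem~\ref{thm:counter} will follow if, for one function $\phi$, we find sets $\Sigma_k$ such that
\begin{equation}\label{goal}
T_k\min\{1,J_k\min_Kh_k\}\to+\infty.
\end{equation}

\subsection{A radial example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Here $p>3$. Fix $\gamma\in(p,2p-3)$ and define $A$ by $mA^{m-1}=\gamma$. Let $R_k=1+\sqrt k$ and $e_k=R_{k+1}-R_k$ for $k\ge1$. Fix $S\in C^\infty([0,1])$, positive in $(0,1)$, with $|S'|\le1$ and $S(y)=\min\{y,1-y\}$ for $|y-\frac12|\ge\frac14$. Set
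\[
d_0(r)=R_1-r\ \text{ on }[1,R_1],\qquad d_0(r)=e_kS\Big(\frac{r-R_k}{e_k}\Big)\ \text{ on }[R_k,R_{k+1}].
\]
Fix a smooth, convex and positive function $s$ with $s(y)=|y|$ for $|y|\ge1$. For numbers $0<\ell_k<e_k/8$ to be chosen, let $d(r)=\ell_ks((r-R_k)/\ell_k)$ if $|r-R_k|\le\ell_k$, and $d=d_0$ elsewhere. Then $d$ is smooth and positive. Uniformly with respect to the $\ell_k$, we have $d\ge d_0$, $|d'|\le1$, $|dd''|\le C$, and $d(r)\to0$ as $r\to\infty$.

Let $\phi\ge0$ be smooth and radial, with $\phi'(r)=Ad^{1-p}$ for $r\ge1$. Then, for $r\ge1$,
\[
f=\frac Am\,d^{-p}\Big(\gamma+pd'-m(N-1)\frac dr\Big),\qquad b=\frac\gamma d\,\frac xr.
\]
Since $\gamma>p$, we have $f\ge cd^{-p}\ge1$ outside a ball $K=\overline B_{R_*}$ which does not depend on the $\ell_k$. Also $f\le Cd^{-p}$ and $|Df|\le Cd^{-p-1}$. Thus $f$ is coercive and satisfies \eqref{abc}.

In the shell $R_k<|x|<R_{k+1}$, the function $C_1d_0^{2-p}+M_kt$ is a supersolution, for constants $C_1$ and $M_k$ independent of the $\ell_j$. Indeed, in the two outer quarters of the shell the gradient term equals $(C_1(p-2))^md_0^{-p}$, which dominates both the Laplacian and $f$ if $C_1$ is large. The constant $M_k$ takes care of the middle part. This supersolution blows up on the boundary of the shell, so it lies above $u$.

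Choose $n\ge1$ with $C_1n^{2-p}\le A/2$. For $\ell_k<e_k/(4n)$, let
\[
\Sigma_k=\{|x|=R_k+n\ell_k\},\qquad J_k=2A\ell_k^{2-p}.
\]
Since $d\le\ell_k$ on $[R_k-\ell_k,R_k+\ell_k]$, the assumptions of Lemma~\ref{lem:crit} hold.

Let $R_k>R_*+4$. Constants with index $k$ may now depend on $k$ and $\ell_1,\dots,\ell_{k-1}$, but not on the other $\ell_j$. The radial function
\[
g(r)=\int_{R_*+1}^r y^{1-N}\exp\Big(\int_{R_*+1}^y\frac\gamma d\Big)dy
\]
solves $Lg=0$. For $y\le R_k+n\ell_k$ the exponential is at most $C_k(\ell_k+|R_k-y|)^{-\gamma}$, so $g\le C_k\ell_k^{1-\gamma}$ on $\Sigma_k$. By the maximum principle, $h_k\ge c_k\ell_k^{\gamma-1}g$ between $\partial B_{R_*+1}$ and $\Sigma_k$. The Harnack inequality in $B_{R_*+3}$ then gives $\min_Kh_k\ge c_k\ell_k^{\gamma-1}$. The quantity in \eqref{goal} is thus at least
\[
c_k\min\{\ell_k^{2-p},\ \ell_k^{\gamma+3-2p}\}.
\]
Both exponents are negative, so we obtain \eqref{goal} by choosing the $\ell_k$ successively.
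\end{proof}

\subsection{An example built on a Cantor set}

To reach all $p>2$, we replace the sphere by a large number of small balls, connected by a tree of thin tubes in which $f$ is moderate.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Since $N-3>p$, we can fix $a$ and $\beta>0$ with
\begin{equation}\label{expo}
p-2<a<(p-2)\Big(2-\frac p{N-3}\Big),\qquad N-2-a<\beta<N-p.
\end{equation}
Take a smooth radial $\phi_0\ge0$ with $r\le\phi_0'\le r+1$ and $\phi_0''\le2$ for $r\ge1$. Then $f_0=-\Delta\phi_0+|D\phi_0|^m$ is coercive, and $f_0\ge1$ outside some $K=\overline B_{R_*}$. Making $\phi_0''$ very negative on short intervals, we can arrange that $-\Delta\phi_0\ge k+1$ in a ball $B^k$, $k\ge1$. These balls have disjoint closures, lie outside $B_{R_*+2}$, and go to infinity.

We modify $\phi_0$ in each $B^k$ separately. Fix $k$. The modification depends on a large integer $n$. Constants may depend on $k$, but not on $n$ nor on the modifications in the other balls.

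\emph{Step 1: construction.} Define $\vartheta<1/2$ by $2^N\vartheta^\beta=1$. Start from a closed cube $Q_0$ of side $s_0$, whose closed $s_0$-neighborhood lies in the concentric half ball $\frac12B^k$. Repeatedly replace each cube by its $2^N$ corner cubes of ratio $\vartheta$. A cube $Q$ of generation $j$ has center $c_Q$ and side $s_Q=s_j=s_0\vartheta^j$. Let $E$ be the limiting Cantor set, $d=\dist(\cdot,E)$, and $\mu$ the measure on $E$ with $\mu(Q)=s_Q^\beta$. Since $\mu(B_r(y))$ is comparable to $r^\beta$ for $y\in E$ and $r\le s_0$, we have in $B^k\setminus E$
\begin{equation}\label{ahl}
\int(s+|x-y|)^{-e}d\mu(y)\le C(s+d)^{\beta-e}\qquad(e>\beta,\ s\ge0),
\end{equation}
and for $s=0$ the reverse inequality holds with another constant.

Join the center of the unit cube centered at $0$ to the centers of its $2^N$ children, changing one coordinate at a time. Call $\Gamma$ the union of these paths. It lies in the interior of the cube, and it misses the corresponding Cantor set, because at each of its points some coordinate is the midpoint of a removed interval. Let $\Pi(x)=\int_\Gamma|x-y|^{2-N}d\mathcal H^1(y)$. This function is harmonic outside $\Gamma$, and $\Pi\ge c_0\dist(\cdot,\Gamma)^{3-N}$ where the distance is at most $1$. Write $\Gamma_Q=c_Q+s_Q\Gamma$ and $\Pi_Q(x)=\Pi((x-c_Q)/s_Q)$. Note that $\dist(\Gamma_Q,E\cup\partial Q)\ge cs_Q$.

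For a small $\epsilon$ and a large $A$, both independent of $n$, set
\[
\ell=s_n,\qquad J=A\ell^{2-p},\qquad P=\epsilon\sum_{Q:\ s_Q\ge\ell}s_Q^{2-p}\,\Pi_Q.
\]
Let $H$ be smooth, concave and nondecreasing, with $H(s)=s$ for $s\le J/2$ and $H(s)=J$ for $s\ge2J$. Let $0\le\eta\in C_c^\infty(B^k)$ be equal to $1$ in $\frac12B^k$. In $B^k$ we define the smooth function
\[
\phi=\phi_0+\eta H(P).
\]
The function $H(P)$ is superharmonic. Outside $\frac12B^k$, $P$ and its derivatives are $O(\epsilon)$, since $\sum_js_j^{N-p-\beta}<\infty$. So for small $\epsilon$ and large $n$ we have $f\ge-\Delta\phi\ge k$ in $B^k$. Therefore $f$ will be coercive.

Define
\[
r_j=s_j\big(c_0\epsilon s_j^{2-p}/(2J)\big)^{1/(N-3)},\qquad0\le j\le n.
\]
These radii decrease with $j$, we have $r_j\le s_j$ for large $A$, and $r_n=c\ell$. If $Q$ has generation $j\le n$, then $P\ge2J$ in the $r_j$-neighborhood of $\Gamma_Q$. There, $\phi=\phi_0+J$ and $f=f_0\le M_0:=\sup_{B^k}f_0$. Let $\Sigma$ be the union of the balls $\overline B_{r_n/4}(c_Q)$ over the cubes of generation $n$.

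\emph{Step 2: the bound for $u$ on $\Sigma$.} For large $C$, the function
\[
w=Cr^{2-p}(1-|x-x_0|^2/r^2)^{2-p}
\]
satisfies $-\Delta w+|Dw|^m\ge0$ for $r/4\le|x-x_0|<r$, and $-\Delta w\ge-C'r^{-p}$ in $B_{r/4}(x_0)$. Using it with $x_0=c_{Q_0}$ and $r=r_0$, we get
\[
u\le Cr_0^{2-p}+Mt\quad\text{in }\overline B_{r_0/4}(c_{Q_0}),\qquad M:=M_0+C'r_0^{-p}\le CJ^{p/(N-3)}.
\]
Using it in the annulus, we see that if $f\le M_0$ in $B_r(x_0)$ and $u\le A'+Mt$ in $\overline B_{r/4}(x_0)$ with $A'\ge0$, then $u\le A'+Cr^{2-p}+Mt$ in $\overline B_{r/2}(x_0)$. We propagate the bound along the tree, with at most $Cs_j/r_j$ steps of length $r_j/4$ in generation $j$. Writing $\theta=\frac{p-1}{N-3}<1$, we find on $\Sigma$
\[
u-Mt\le C\sum_{j\le n}s_jr_j^{1-p}\le C(\epsilon)J^\theta\sum_{j\le n}s_j^{(2-p)(1-\theta)}\le C(\epsilon)A^{\theta-1}J.
\]
Once $\epsilon$ is fixed, we choose $A$ so that this is at most $J/4$. Lemma~\ref{lem:crit} then applies, with $T\ge cJ^{1-p/(N-3)}$.

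\emph{Step 3: a subsolution for $L$.} The constants in this step do not depend on $\epsilon$ or $A$. Let $\mathcal G(x)=\int|x-y|^{-a-\beta}d\mu(y)$. By \eqref{ahl}, and since $a+\beta>N-2$,
\[
cd^{-a}\le\mathcal G\le Cd^{-a},\qquad|D\mathcal G|\le Cd^{-a-1},\qquad\Delta\mathcal G\ge cd^{-a-2}.
\]
Let $\widetilde\Pi$ be the product of $\Pi$ with a cut-off function equal to $1$ on the unit cube, and let $\widetilde P=\sum_Qs_Q^{-a}\widetilde\Pi_Q$, summed over all generations. At a given point only cubes with $s_Q\ge cd$ contribute, and there is a bounded number of them in each generation. Hence $\Delta\widetilde P\le Cd^{-a-2}$ away from $E$ and the $\Gamma_Q$, and $\widetilde P\le Cd^{-a}$ outside $Q_0$. Fix $\epsilon'>0$ so small that $Z=\mathcal G-\epsilon'\widetilde P$ satisfies $\Delta Z\ge cd^{-a-2}$ away from $E$ and the $\Gamma_Q$, and $Z\ge cd^{-a}$ in $B^k\setminus Q_0$.

If $x\notin E$ and $Z(x)>0$, then $\dist(x,\Gamma_Q)\ge cs_Q$ for every $Q$. When $s_Q\ge Cd$ this holds because $\dist(\Gamma_Q,E)\ge cs_Q$, and otherwise because $\widetilde\Pi_Q(x)\le C(s_Q/d)^a\le C$. At such a point $|DZ|\le Cd^{-a-1}$ and $|D\Pi_Q|\le Cs_Q^{N-2}(s_Q+|x-c_Q|)^{1-N}$. Summing over each generation by means of \eqref{ahl}, we get
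\[
|DP|\le C\epsilon\sum_js_j^{N-p-\beta}(s_j+d)^{\beta+1-N}\le C\epsilon d^{1-p}.
\]
So $|b|\le C(1+\epsilon^{m-1}/d)$ at such a point if $d<s_0$. We can therefore fix $\epsilon$ and $d_1<s_0$ so small that $LZ\ge0$ in $\{Z>0,\ 0<d<d_1\}$. Let $A_1=\sup_{d\ge d_1}\mathcal G$, and fix a point $x_1\notin Q_0$, close to a vertex of $Q_0$, with $Z(x_1)\ge A_1+1$.

\emph{Step 4: the lower bound for $h$.} If $P(x)<2J$, then $P$ is positive and harmonic in $B_{r_n}(x)$, so $|DP(x)|\le CJ/\ell$. Hence $|b|\le C/\ell$ throughout $\frac12B^k$. Every point with $d\le\ell$ lies within $C\ell$ of one of the balls forming $\Sigma$, and these have radius $c\ell$. Comparison with the usual Gaussian barrier in an annulus of size $\ell$ gives $h\ge c$ in $\{d\le\ell\}$.

In the open set $\{Z>A_1,\ d>\ell\}$ we have $Lh=0\le LZ$. On its boundary, either $Z=A_1$, or $d=\ell$ and $Z\le C\ell^{-a}$. So $h\ge c\ell^a(Z-A_1)$ in this set, and $h(x_1)\ge c\ell^a$ for large $n$. The complement of $Q_0\cup\bigcup_{i\ne k}\overline{B^i}$ is connected, and $b$ is locally bounded there independently of $n$. The Harnack inequality gives $\min_Kh\ge c\ell^a$.

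The quantity in \eqref{goal} is thus at least
\[
c\min\{J^{1-p/(N-3)},\ \ell^aJ^{2-p/(N-3)}\}.
\]
By \eqref{expo} it tends to infinity with $n$. We choose $n=n_k$ so that it exceeds $k$.
\end{proof}

\appendix
\section{Appendix}

The first estimate is of Bernstein type and uses only a lower bound on the solution. Estimates of this kind go back to Souplet and Zhang \cite{SZ1}; we include the proof of the version we need.

\begin{lemma}[Local gradient bound]\label{lem:grad}
Let $f\ge0$, and let $w\ge1$ solve \eqref{eq} in $B_{R+1}\times(t_0-1,t_0]$. Then $|Dw|\le Cw$ in $B_R\times\{t_0\}$, where $C$ depends only on $N$, $m$ and $\|Df\|_{L^\infty(B_{R+1})}$. For a solution in $B_{R+1}\times(0,T]$ whose gradient is continuous up to $t=0$, the bound holds in $B_R\times[0,T]$, with $C$ depending also on $\|Dw(\cdot,0)\|_{L^\infty(B_{R+1})}$.
\end{lemma}

\begin{proof}
Let $v=\log w$, $Z=|Dv|^2$ and $E=w^{m-1}\ge1$, so that $v_t-\Delta v-Z+EZ^{m/2}=fe^{-v}$. We have $Dv\in W^{2,1}_{s,loc}$ for all $s<\infty$. Differentiating, we get a.e.\ in $\{Z>0\}$
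\[
Z_t-\Delta Z+\beta\cdot DZ+2(m-1)EZ^{1+m/2}\le2|Df|Z^{1/2},
\]
where $\beta=(mEZ^{m/2-1}-2)Dv$. Let $e=\frac12\min\{1,m-1\}$. Let $\eta=\zeta^{2/e}$, where the cut-off function $\zeta$ vanishes near the parabolic boundary and equals $1$ in $B_R\times\{t_0\}$. Where $Y=\eta Z\ge1$,
\begin{align*}
&Y_t-\Delta Y+(\beta+2D\eta/\eta)\cdot DY\\
&\qquad\le-2(m-1)\eta EZ^{1+m/2}+C\eta^{1-e}\big(Z^{3/2}+EZ^{(m+1)/2}\big)\\
&\qquad\le\eta EZ^{1+m/2}\big(-2(m-1)+CY^{-e}\big).
\end{align*}
This is negative where $Y$ is large, so $Y\le C$ by the maximum principle for strong solutions. For the second assertion, take $\zeta$ independent of time.
\end{proof}

For Fokker-Planck equations, the $L^2$ bound on the logarithmic gradient is the classical entropy estimate, see \cite{BRS}. We need the following counterpart for $p>2$.

\begin{proposition}[Logarithmic gradient estimate]\label{prop:fisher}
Let $p>2$. Let $\sigma\ge0$ be continuous and compactly supported in $\R^{N+1}$, with $D\sigma\in L^p$. Assume that, for one choice of the sign and in the sense of distributions,
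\[
\pm\sigma_t-\Delta\sigma=\dv j+k,\qquad|j|\le F\sigma^{1-1/p},\qquad|k|\le F^2\sigma^{1-2/p},
\]
where $0\le F\in L^p(\R^{N+1})$. Then
\[
\iint_{\{\sigma>0\}}\sigma\,(|D\sigma|/\sigma)^p\le C(N,p)\iint F^p.
\]
\end{proposition}

The proof compares $\sigma$ locally with caloric functions, following the scheme of Caffarelli and Peral \cite{CP}. Write $Q_r=B_r\times(-r^2,r^2)$. We use three known facts.
\begin{itemize}
\item[(i)] Convolution with the second space derivatives of the heat kernel is of weak type $(1,1)$ in $\R^{N+1}$ \cite{FR}.
\item[(ii)] A nonnegative subcaloric function $g$ in $Q_3$ satisfies $\sup_{Q_2}g\le C_s\|g\|_{L^s(Q_3)}$ for every $s>0$ \cite{L}.
\item[(iii)] If $0<H\le M$ is caloric in $Q_2$, then $|DH|\le CH(1+\log(M/H))$ in $Q_1$ \cite[Theorem 1.1]{SZ2}.
\end{itemize}

\begin{proof}
Reversing time if necessary, we take the sign $+$. We add a positive constant to $\sigma$, which preserves the equation and the bounds on $j$ and $k$. Then $y=\sigma^{1/p}$ is positive and $Dy\in L^p$. It suffices to prove $\|Dy\|_p\le C\|F\|_p$ and to let the added constant tend to $0$.

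\smallskip
\noindent\textbf{Claim.} \emph{There are $q\in(2,p)$ and $A\ge1$, depending only on $N$ and $p$, with the following property. For each $\epsilon>0$ there is $\delta=\delta(N,p,\epsilon)\in(0,1)$ such that, if the mean values of $|Dy|^q$ and $(F/\delta)^q$ over $Q_4$ are at most $1$, then $|\{|Dy|>A\}\cap Q_1|\le\epsilon|Q_1|$.}
\smallskip

\emph{Step 1: the Claim implies the estimate.} The hypotheses are invariant under translations and under the change
\[
y\to(\lambda r)^{-1}y(rx,r^2t),\qquad F\to\lambda^{-1}F(rx,r^2t).
\]
Let $\mathcal M$ be the uncentered maximal operator over parabolic cylinders, and let $O_\lambda=\{\mathcal M(|Dy|^q)>\lambda^q\}$. This open set has finite measure and contains almost every point of $\{|Dy|>A\lambda\}$. Around each of its points take the largest cylinder contained in $O_\lambda$. By Vitali's lemma, countably many of these cylinders $Q^i$ cover $O_\lambda$, with $\sum|Q^i|\le5^{N+2}|O_\lambda|$.

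The dilate of $Q^i$ by the factor $4$ meets the complement of $O_\lambda$. So the rescaled Claim applies to $Q^i$, unless $\mathcal M(F^q)>(\delta\lambda)^q$ in all of $Q^i$. Therefore
\[
|\{|Dy|>A\lambda\}|\le5^{N+2}\epsilon|O_\lambda|+|\{\mathcal M(F^q)>(\delta\lambda)^q\}|.
\]
We multiply by $\lambda^{p-1}$ and integrate. Since $\mathcal M$ is bounded on $L^{p/q}$, we get $A^{-p}\|Dy\|_p^p\le C\epsilon\|Dy\|_p^p+C\delta^{-p}\|F\|_p^p$. As $A$ does not depend on $\epsilon$, the first term on the right can be absorbed.

\emph{Step 2: the size of $\sigma$.} We now prove the Claim. Fix $0\le\zeta\in C_c^\infty(B_4)$, positive in $\overline B_3$, with $\int\zeta^p=1$. Set
\[
Y(t)=\|y\zeta\|_{L^p},\qquad e(t)=\|Dy\|_{L^q(B_4)},\qquad g(t)=\|F\|_{L^q(B_4)}.
\]
Fix $p_1>p$ such that $W^{1,q}(B_4)\subset L^{p_1}(B_4)$ for all $q$ close to $p$. If $\bar y(t)$ is the mean of $y$ over $B_4$, then $|Y-\bar y|\le\|(y-\bar y)\zeta\|_{L^p}$. Hence the Sobolev-Poincar\'e inequality gives $\|y-Y\|_{L^{p_1}(B_4)}\le Ce$.

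The exponent $r=\max\{\frac{(p-1)q}{q-1},\frac{(p-2)q}{q-2}\}$ decreases to $p$ as $q$ increases to $p$. Interpolating between $L^p$ and $L^{p_1}$, we get
\[
\|y\zeta\|_{L^r}\le C(1+Y)(1+e)^\theta,
\]
where $\theta\to0$ as $q\to p$. We fix $q$ such that $r<p_1$ and $2+\theta(p-1)\le q$. Testing the equation against $\zeta^p$ and using H\"older's inequality,
\[
|(Y^p)'|\le C(e+g)\|y\zeta\|_{L^r}^{p-1}+Cg^2\|y\zeta\|_{L^r}^{p-2}\le C(1+Y)^{p-1}(1+e+g)^q.
\]
Thus $(1+Y^p)^{1/p}$ has total variation at most $C$ on $(-16,16)$. Call $a\ge1$ its value at $t=0$. Then $|Y-a|\le C$, so $\|y-a\|_{L^q(Q_4)}\le C$. The same inequalities in space, followed by H\"older's inequality in time, give
\begin{equation}\label{size}
\begin{gathered}
\iint_{Q_3}\sigma\le Ca^p,\qquad\iint_{Q_3}|D\sigma|\le Ca^{p-1},\\
\iint_{Q_3}(|j|+|k|)\le C\delta a^{p-1}.
\end{gathered}
\end{equation}

\emph{Step 3: caloric approximation.} Let $w$ be the convolution of the heat kernel with $\dv(j\one_{Q_3})+k\one_{Q_3}$. By \eqref{size} and (i), for all $s>0$,
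\begin{equation}\label{weak}
\|w\|_{L^1(Q_3)}+s\,|\{|w|+|Dw|>s\}\cap Q_3|\le C\delta a^{p-1}.
\end{equation}
The function $h=\sigma-w$ is caloric in $Q_3$, and its negative part is at most $|w|$. We apply (ii) to $|Dh|$ with exponent $1/2$, and to the positive and negative parts of $h$ with exponent $1$. This gives
\begin{equation}\label{cal}
|Dh|\le Ca^{p-1},\qquad-C_1\delta a^{p-1}\le h\le Ca^p\qquad\text{in }Q_2.
\end{equation}
By interior estimates for $Dh$, also $|h_t|=|\Delta h|\le Ca^{p-1}$ in $Q_1$.

\emph{Step 4: the case $a\ge a_0$}, where $a_0=a_0(N,p)$ is large. By \eqref{weak}, $|w|+|Dw|\le a^{p-1}$ in $Q_1$ outside a set $\mathcal E$ of measure $C\delta$. Also $y\ge a/2$ outside a set of measure $Ca^{-q}$. For small $\delta$, both properties hold at some point of $Q_1$. Since the oscillation of $h$ in $Q_1$ is at most $Ca^{p-1}$, we have $h\ge(a/2)^p-Ca^{p-1}$ in $Q_1$. Thus $\sigma\ge ca^p$ and $|D\sigma|\le Ca^{p-1}$ in $Q_1\setminus\mathcal E$, and so $|Dy|\le C$ there.

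\emph{Step 5: the case $a<a_0$.} By \eqref{cal} and (iii), the function $H=h+2C_1\delta a^{p-1}$ satisfies $|DH|\le CH^{1-1/p}$ in $Q_1$. Let $\tau=\delta^{1/(2p)}$. By \eqref{weak}, $|w|+|Dw|\le\tau^p$ in $Q_1$ outside a set $\mathcal E$ of measure $C\delta^{1/2}$. At the points of $Q_1\setminus\mathcal E$ where $y\ge\tau$, we have $H\le C\sigma$. Hence $|D\sigma|\le Cy^{p-1}$ at these points, that is, $|Dy|\le C$.

It remains to consider the set $\{y<\tau\}$. Let $\Phi(0)=0$ and $\Phi'(s)=(s^{2/p-1}-\tau^{2-p})_+$, so that $0\le\Phi\le C\tau^2$. We test the equation against $\Phi'(\sigma)\eta^2$, where $\eta\in C_c^\infty(Q_2)$ equals $1$ in $Q_1$. This is justified by mollification, because $\Phi'$ is bounded and Lipschitz on the range of $\sigma$. In $\{y<\tau\}$ we have
\begin{gather*}
-\Phi''|D\sigma|^2=p(p-2)|Dy|^2,\qquad|\Phi''||j||D\sigma|\le CF|Dy|,\\
\Phi'(|D\sigma|+|j|)\le C\tau(|Dy|+F),\qquad\Phi'|k|\le F^2,
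\end{gather*}
while the time derivative contributes $-\iint\Phi(\sigma)(\eta^2)_t=O(\tau^2)$. By Young's inequality,
\[
\iint_{Q_1\cap\{y<\tau\}}|Dy|^2\le C\tau^2+C\iint_{Q_2}F^2\le C(\tau^2+\delta^2).
\]

In both cases, $|Dy|\le A(N,p)$ in $Q_1$ outside a set whose measure tends to $0$ with $\delta$. This proves the Claim.
\end{proof}

\end{document}
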